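\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{propi}{Proposition}[section]
\newtheorem{lem}[propi]{Lemma}
\newtheorem{cor}[propi]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[propi]{Example}
\numberwithin{equation}{section}

\newcommand\alge{\mathfrak{A}}
\newcommand\Ba{\mathfrak{B}}
\newcommand\Da{\mathfrak{D}}
\newcommand\Ea{\mathfrak{E}}
\newcommand\Ha{\mathfrak{H}}
\newcommand\oink{\mathcal{O}}
\newcommand\matrici{\mathbb{M}}
\newcommand\Z{\mathbb{Z}}
\newcommand\G{\mathcal{G}}
\newcommand\I{\mathcal{I}}
\newcommand\Gal{\mathrm{Gal}}
\newcommand\End{\mathrm{End}}
\newcommand\nrd{\mathrm{nrd}}

\title{Representation fields for non-commutative orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a central simple algebra over a global field, the spinor genera of maximal orders that contain a given commutative order are described by a class field, the representation field. We determine how far commutativity can be relaxed. The field exists, and is given by the same formula, as soon as every non-commutative constituent of the order has multiplicity larger than its degree. We settle all the remaining values of the multiplicity, we solve the same problem for hereditary genera, and we find in every degree the least rank of an order with no representation field. For an arbitrary order we describe the set of spinor genera in terms of finite quotients of optimal depth.
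\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a global field and let $\alge$ be a central simple $K$-algebra of degree $n$. The Galois group of the spinor class field $\Sigma/K$ permutes simply transitively the spinor genera of maximal orders in $\alge$. These are the conjugacy classes when $K$ is a number field and $n>2$ \cite{spinor}. Given an order $\Ha$ inside a maximal order $\Da$, the spinor genera in which some order contains $\Ha$ correspond to a subset $\G(\Da|\Ha)\subseteq\Gal(\Sigma/K)$. If this subset is a group, its fixed field $F(\Ha)$ is called the representation field, and $\Ha$ is represented by exactly $[\Sigma:F(\Ha)]$ spinor genera.

After work of Chevalley \cite{Chevalley}, Chinburg and Friedman \cite{CF}, and Linowitz and Shemanske \cite{LS}, Arenas-Carmona proved that $F(\Ha)$ exists for every commutative order and computed it \cite{comm}. He later proved existence when each irreducible constituent of $K\Ha$ is commutative or lies in a quaternion algebra, and hence for all orders of rank at most $7$ \cite{small}. He also found orders of rank $9$ in $\matrici_3(K)$, and of rank $8$ in $\matrici_4(K)$, with no representation field \cite{counter,small}. Here we allow constituents of any degree. What matters is how the degree compares with the multiplicity.

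Put $\Ba=K\Ha$. Its maximal semisimple quotient is a product $\prod_i\Ba_i$, where $\Ba_i$ is central simple of degree $r_i$ over a field $L_i$ of degree $\lambda_i$ over $K$. Write $\alge=\End_D(W)$ with $D$ a division algebra. Let $W_i$ be the direct sum of those composition factors of the $(\Ba,D)$-bimodule $W$ on which $\Ba$ acts through $\Ba_i$. The centralizer of $\Ba_i$ in $\End_D(W_i)$ is central simple over $L_i$. We call its degree $k_i\geq1$ the multiplicity of $\Ba_i$, so that $n=\sum_ir_i\lambda_ik_i$. The triples $(r_i,\lambda_i,k_i)$ are the \emph{types} of $\Ha$. Counting $1$ as a prime power, we say that $(r,\lambda,k)$ is \emph{admissible} if one of the following holds:
\begin{enumerate}
\item[(A1)] $r=1$;
\item[(A2)] $k>r$;
\item[(A3)] $k=r$, and $\lambda\delta$ is a prime power for every divisor $\delta<r$ of $r$;
\item[(A4)] $k=r-1$ and $\lambda=1$.
\end{enumerate}
At a place $\wp$, the quotient of $\Da_\wp$ by its radical is a matrix algebra over a finite field $\mathbb{E}_\wp$. As in \cite{comm}, we consider the $\mathbb{E}_\wp$-subalgebra generated by the image of $\Ha$, and write $t_\wp$ for the greatest common divisor of the dimensions of its simple modules.

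\begin{thm}\label{T1}
If all the types of $\Ha$ are admissible, then $F(\Ha)$ exists. It is the largest subfield of $\Sigma$ whose inertia degree over $K$ at $\wp$ divides $t_\wp$ for every $\wp$.

Conversely, if $(r,\lambda,k)$ is not admissible, there are a number field $K$ and an order in $\matrici_{r\lambda k}(K)$ that spans a simple algebra of this type and has no representation field.
\end{thm}

The main theorem of \cite{comm} is contained in case (A1). The results of \cite{small} quoted above cover the types with $r=1$ or $(r,\lambda)=(2,1)$, and the two counterexamples have types $(3,1,1)$ and $(2,2,1)$. For a fixed subalgebra $\Ba\subseteq\alge$, Proposition \ref{crit} gives a necessary and sufficient condition for all orders spanning $\Ba$ to have a representation field. That condition is a finite computation with sumsets, for which we have no closed form in general. It is enough, however, to replace the bound $7$ by the optimal one in each degree.

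\begin{thm}\label{T2}
For $n\geq3$, the least rank of an order with no representation field, in a central simple algebra of degree $n$ over a global field, is
$$\mu(n)=\begin{cases}
n^2&\text{if $n$ is an odd prime,}\\
4p&\text{if $n=2p$ with $p$ prime,}\\
p^2+p&\text{if $n$ is odd and composite, with least prime factor $p$,}\\
12&\text{if $n/2$ is a composite integer with least prime factor $p\leq3$,}\\
6p&\text{if $n/2$ is a composite integer with least prime factor $p\geq5$.}
\end{cases}$$
\end{thm}

Representation fields are defined in the same way for any genus of orders of maximal rank. For orders in a maximal subfield, this situation is studied in \cite[\S4]{geo} and \cite{XX}. For hereditary genera the multiplicity turns out to play no role.

\begin{thm}\label{T3}
Let $\Da$ be a hereditary order of maximal rank containing $\Ha$. If every $\Ba_i$ is a field or a quaternion algebra over $K$, then the representation field of $\Ha$ for the genus of $\Da$ exists. It is the largest subfield of the spinor class field $\Sigma(\Da)$ whose inertia degree at $\wp$ divides $t_\wp$ for every $\wp$, where $t_\wp$ is computed in any maximal order containing $\Ha$.

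For every other type $(r,\lambda,k)$ there are a number field $K$ and orders $\Ha\subseteq\Da\subseteq\matrici_{r\lambda k}(K)$, with $K\Ha$ simple of this type and $\Da$ hereditary of maximal rank, for which the representation field does not exist.
\end{thm}

Finally, we remove all hypotheses on $\Ha$. Let $\Da$ be maximal, and write $\Da_\wp=\End(\Lambda_\wp)$ for a right lattice $\Lambda_\wp$ over the maximal order $\oink_{E_\wp}$ of a local division algebra, with uniformizer $\pi$. Let $\sigma_\wp\in\Gal(\Sigma/K)$ be the Frobenius element and let $h_\wp$ be its order.

\begin{thm}\label{T4}
For every order $\Ha\subseteq\Da$, the set $\G(\Da|\Ha)$ consists of the finite products $\prod_\wp\sigma_\wp^{a_\wp}$, where $a_\wp$ is the $\oink_{E_\wp}$-length of a quotient of the finite $(\Ha_\wp,\oink_{E_\wp})$-bimodule $\Lambda_\wp/\Lambda_\wp\pi^{h_\wp-1}$. The representation field exists if and only if this set is the group generated by the elements $\sigma_\wp^{t_\wp}$. For each $n\geq3$, the exponent $h_\wp-1$ cannot be lowered in general.
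\end{thm}

\section{Spinor images and invariant lattices}

We work over an A-curve $X$ in the sense of \cite[\S2]{comm}. Thus $X$ is the set of places of $K$ outside a finite set $S$, which contains the archimedean places and may be empty. Orders are $X$-orders with $1$. An order is determined by its completions, and these can be changed at finitely many places.

Let $\Da$ be a hereditary order of maximal rank, for instance a maximal order. The field $\Sigma(\Da)$ is the class field of $K^*H(\Da)$, where $H(\Da)$ is the group of reduced norms of the adelic stabilizer of $\Da$. For $\Ha\subseteq\Da$, the set $\G(\Da|\Ha)$ is the image under the Artin map of the reduced norms of those $g\in\alge_{\mathbb{A}}^*$ with $\Ha\subseteq g\Da g^{-1}$. Replacing $\Da$ by another order in its genus that contains $\Ha$ translates this set, and so does not affect whether it is a group. The group $H(\Da)$ contains the local units at the places in $X$ and all reduced norms at the places in $S$. Therefore
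\begin{equation}\label{global}
\G(\Da|\Ha)=\Big\{\prod_{\wp\in X}\sigma_\wp^{a_\wp}\ \Big|\ a_\wp\in\I_\wp,\ a_\wp=0\text{ for almost all }\wp\Big\},
\end{equation}
where $\I_\wp=\{v_\wp(\nrd\, g)\mid g\in\alge_\wp^*,\ \Ha_\wp\subseteq g\Da_\wp g^{-1}\}$.

In the rest of this section and in \S3, $K$ is a non-archimedean local field with residue field $\mathbb{K}$. We let $E$ be a central division $K$-algebra of degree $e$, with maximal order $\oink_E$, uniformizer $\pi$ and residue field $\mathbb{E}$. Recall that $[\mathbb{E}:\mathbb{K}]=e$. Let $V$ be a right $E$-space of dimension $m$, on which an $\oink_K$-order $\Ha$ acts by $E$-linear maps. A lattice is a full $\oink_E$-lattice in $V$, and length means $\oink_E$-length. The index $[\Lambda:\Theta]$ is the length of $\Lambda/\Theta$ when $\Theta\subseteq\Lambda$, and is extended additively to all pairs of lattices. Then $[\Lambda:g\Lambda]=v(\nrd\, g)$ and $[\Lambda:\Lambda\pi]=m$.

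Fix an $\Ha$-invariant lattice $\Lambda$ and put
$$\I(V)=\{[\Lambda:\Theta]\mid\Theta\text{ is an $\Ha$-invariant lattice}\}.$$
A different choice of $\Lambda$ translates this set. Let $t(V)$ be the greatest common divisor of the lengths of the composition factors of the $(\Ha,\oink_E)$-bimodule $\Lambda/\Lambda\pi$. When $\alge_\wp=\End_E(V)$ and $\Da_\wp=\End(\Lambda)$, we have $\I_\wp=\I(V)$ and $t_\wp=t(V)$. The next two lemmas are versions of results in \cite[\S3]{comm} and \cite[\S\S2--3]{small}.

\begin{lem}\label{gen}
We have $\I(V)+m\Z=\I(V)$. Every simple quotient $\Theta/\Theta'$ of invariant lattices has the same length as some composition factor of $\Lambda/\Lambda\pi$. The group generated by $\I(V)$ is $t(V)\Z$, and $t(V)$ does not depend on $\Lambda$.
\end{lem}

\begin{proof}
The map $\Theta\mapsto\Theta\pi$ permutes the invariant lattices and preserves their relative indices. This gives the first assertion. It also shows that the composition factors of $\Lambda\pi^{-c}/\Lambda\pi^c$ have the same lengths as those of $\Lambda/\Lambda\pi$. Any invariant lattice lies between $\Lambda\pi^c$ and $\Lambda\pi^{-c}$ for large $c$. The Jordan--H\"older theorem now gives the second assertion and the inclusion $\I(V)\subseteq t(V)\Z$. The length of each composition factor of $\Lambda/\Lambda\pi$ is a difference of two elements of $\I(V)$. Hence these differences generate $t(V)\Z$, and they do not depend on $\Lambda$.
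\end{proof}

\begin{lem}\label{red}
Let $V'\subseteq V$ be an invariant subspace and let $V''=V/V'$. Taking as base lattices $\Lambda'=\Lambda\cap V'$ and the image $\Lambda''$ of $\Lambda$, we have $\I(V)=\I(V')+\I(V'')$.
\end{lem}

\begin{proof}
The inclusion $\subseteq$ follows from the additivity of the index. For the other one, let $\Theta'\subseteq V'$ and $\Theta''\subseteq V''$ be invariant lattices, choose an $E$-linear section $\tau:V''\rightarrow V$, and put
\begin{equation}\label{glue}
\Theta=\Theta'\pi^{-cm}+\tau(\Theta'').
\end{equation}
For each $h$ in a finite set spanning $\Ha$, the map $h\tau-\tau h$ sends $\Theta''$ into a bounded subset of $V'$. So $\Theta$ is invariant for large $c$. Since $[\Lambda:\Theta]\equiv[\Lambda':\Theta']+[\Lambda'':\Theta'']$ modulo $m$, Lemma \ref{gen} finishes the proof.
\end{proof}

The following lemma combines the pigeonhole principle with the description, found in \cite[\S3]{geo}, of the lattices lying between two given ones.

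\begin{lem}\label{depth}
Let $h$ divide $m$. Every element of $\I(V)$ is congruent modulo $h$ to the index of an invariant lattice between $\Lambda\pi^{h-1}$ and $\Lambda$.
\end{lem}

\begin{proof}
Let $\Theta$ be invariant. After multiplying by a power of $\pi$ we may assume $\Theta\subseteq\Lambda$. By the theory of elementary divisors \cite[17.7]{reiner}, there is a basis with $\Lambda=\bigoplus_iv_i\oink_E$ and $\Theta=\bigoplus_iv_i\pi^{x_i}\oink_E$, where $x_i\geq0$. In this basis, the $(i,j)$-entry of any element of $\Ha$ has valuation at least $\max(0,x_i-x_j)$.

For a finite set $T$ of positive integers, put $\phi(x)=|T\cap[1,x]|$ and $\Theta_T=\bigoplus_iv_i\pi^{\phi(x_i)}\oink_E$. Since $\phi(x_i)-\phi(x_j)\leq\max(0,x_i-x_j)$, this lattice is invariant. It lies between $\Lambda\pi^{|T|}$ and $\Lambda$, and its index is $\sum_{y\in T}n_y$, where $n_y=|\{i\mid x_i\geq y\}|$. The lattice $\Theta$ is itself of this form. Choose $T$ as small as possible with $[\Lambda:\Theta_T]\equiv[\Lambda:\Theta]$ modulo $h$. Any sequence of $h$ integers has a non-empty subsequence whose sum is divisible by $h$. Hence $|T|\leq h-1$.
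\end{proof}

\section{Orders in simple algebras}

Let $\rho$ and $u$ be positive integers. Choose positive integers $m_1,\dots,m_s$ with sum $\rho$, and a positive divisor $d_j$ of $um_j$ for each $j$. Put $c_j=m_{j+1}+\dots+m_s$, so that $c_s=0$. The set
$$P=\rho u\Z+\bigcup_{j=1}^sQ_j,\qquad Q_j=\{uc_j+ad_j\mid a\in\Z,\ 0\leq ad_j\leq um_j\},$$
is called a \emph{$(\rho,u)$-pattern}. It contains $0$ and generates the group $\gcd(d_1,\dots,d_s)\Z$. For a set $C$ of integers, $\ell C$ denotes the sumset $C+\dots+C$ with $\ell$ terms, and $0C=\{0\}$.

Let $\Ba=\matrici_\rho(\Delta)$, where $\Delta$ is a finite-dimensional division algebra over $K$, not necessarily central. Let $\Pi$ be a uniformizer of $\Delta$, let $\mathbb{D}$ be its residue field, and put $f=[\mathbb{D}:\mathbb{K}]$. Assume that $V$ is a non-zero $(\Ba,E)$-bimodule. Then $V=U^\rho$ for a $(\Delta,E)$-bimodule $U$. We call an $\oink_\Delta$-invariant lattice in $U$ a bilattice. A simple quotient of bilattices is a simple module over $\mathbb{D}\otimes_{\mathbb{K}}\mathbb{E}$, so its length is
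$$u=f/\gcd(f,e).$$
Hence there are a positive integer $\ell$ and a decreasing chain of bilattices $U(x)$, $x\in\Z$, with simple successive quotients and $\Pi U(x)=U(x+\ell)$. Note that $[U':\Pi U']=\ell u$ for every bilattice $U'$.

\begin{propi}\label{pat}
Let $\Ha$ be an order of maximal rank in $\Ba$.
\begin{enumerate}
\item There is a $(\rho,u)$-pattern $P$ generating $t(V)\Z$ such that $\I(V)$ contains a translate of $\ell P$.
\item For every $(\rho,u)$-pattern $P$, one can choose $\Ha$ so that $\I(V)$ is a translate of $\ell P$.
\item If $\Ha$ is maximal, then $\I(V)=\rho u\Z$.
\item If $\rho=1$, or if $\rho=2$ and $\Delta=K$, all composition factors of $\Lambda/\Lambda\pi$ have the same length.
\end{enumerate}
\end{propi}

\begin{proof}
We first compute $\I(V)$ for a special family of orders. Given $m_1,\dots,m_s$, let $\Ea\subseteq\matrici_\rho(\oink_\Delta)$ consist of the matrices that are block upper triangular modulo $\Pi$, with diagonal blocks of these sizes. Its radical $J$ satisfies $\Ea/J=\prod_j\matrici_{m_j}(\mathbb{D})$. Choose simple unital $\mathbb{K}$-subalgebras $\mathbb{H}_j\subseteq\matrici_{m_j}(\mathbb{D})$, and let $\Ha'\subseteq\Ea$ be the pre-image of $\prod_j\mathbb{H}_j$.

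Write $\mathbb{K}_a$ for the extension of $\mathbb{K}$ of degree $a$. If $\mathbb{H}_j\cong\matrici_b(\mathbb{K}_a)$, every simple module over $\mathbb{H}_j\otimes_{\mathbb{K}}\mathbb{E}$ has length
$$d_j=ba/\gcd(a,e).$$
This number divides $um_j$, the length of the module $(U(0)/U(1))^{m_j}$. So $\Ha'$ determines a pattern $P$. We claim that, for the order $\Ha'$ and the base lattice $U(0)^\rho$, we have $\I(V)=\ell P$.

The $\Ea$-invariant lattices are the sums $\Xi=\bigoplus_jU_j^{m_j}$, where
$$U_1\supseteq U_2\supseteq\dots\supseteq U_s\supseteq U_{s+1}:=\Pi U_1$$
are bilattices. For such a lattice, $J\Xi=\bigoplus_jU_{j+1}^{m_j}$. If $\Theta$ is $\Ha'$-invariant and $\Xi=\Ea\Theta$, then $J\Xi=J\Theta\subseteq\Theta\subseteq\Xi$. So the $\Ha'$-invariant lattices are exactly the pre-images of the sub-bimodules of the quotients
$$\Xi/J\Xi=\bigoplus_j(U_j/U_{j+1})^{m_j}.$$
Write $[U(0):U_j]=ux_j$ and $z_j=x_{j+1}-x_j$. The $z_j$ are non-negative integers with sum $\ell$. The chain $U(x)$ shows that all such $z_j$ occur, together with any $x_1\in\Z$. Moreover
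$$[U(0)^\rho:\Xi]=u\sum_jm_jx_j=\rho ux_1+\sum_jz_juc_j.$$
The ring $\Ha'/J=\prod_j\mathbb{H}_j$ acts on the $j$-th summand of $\Xi/J\Xi$ through $\mathbb{H}_j$. Thus a sub-bimodule is a direct sum of sub-bimodules of the summands. All composition factors of the $j$-th summand have length $d_j$, so the indices of its sub-bimodules are precisely the multiples of $d_j$ between $0$ and $z_jum_j$. It follows that $\I(V)$ is the union of the sets $\rho u\Z+\sum_jz_jQ_j$. This union is $\ell P$, as claimed.

For (2), write a given divisor of $um_j$ as $bu'$, with $b\mid m_j$ and $u'\mid u$, and put $a=u'\gcd(f,e)$. Then $a\mid f$ and $\gcd(a,e)=\gcd(f,e)$. So $\mathbb{H}_j=\matrici_b(\mathbb{K}_a)$, embedded diagonally in $\matrici_{m_j}(\mathbb{D})$, gives $d_j=bu'$. For (3), every maximal order is conjugate to the one given by $s=1$ and $\mathbb{H}_1=\matrici_\rho(\mathbb{D})$, for which $d_1=\rho u$.

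For (1), we may conjugate $\Ha$ into $\matrici_\rho(\oink_\Delta)$, using a basis adapted to a composition series of the $(\Ha,\mathbb{D})$-bimodule $\mathbb{D}^\rho$. Then $\Ha\subseteq\Ea$ for suitable $m_j$, and the image $\mathbb{H}_j$ of $\Ha$ in the $j$-th block makes $\mathbb{D}^{m_j}$ a simple, faithful bimodule. The radical of $\mathbb{H}_j$ maps this bimodule onto a proper sub-bimodule, so it vanishes. A non-trivial central idempotent would split the bimodule. Hence $\mathbb{H}_j$ is simple, and $\Ha$ lies in the corresponding order $\Ha'$. Therefore $\I(V)$ contains a translate of $\ell P$.

Now take $\Lambda=U(0)^\rho$. On each composition factor of $\Lambda/\Lambda\pi$ for $\Ha'$, that order acts through a single $\mathbb{H}_j$, and $\Ha$ maps onto $\mathbb{H}_j$. So these are also the composition factors for $\Ha$, and $t(V)$ is the same for both orders. By Lemma \ref{gen}, $P$ generates $t(V)\Z$. This proves (1). In the cases listed in (4), either $s=1$, or $s=2$ and $d_1=d_2=1$. This gives (4), for any base lattice by Lemma \ref{gen}.
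\end{proof}

\begin{lem}\label{add}
Let $P$ be a $(\rho,u)$-pattern generating $t\Z$, let $N$ divide $\rho u$, and let $\ell\geq1$. Then $\ell P+N\Z=t\Z+N\Z$ in each of the following cases:
\begin{enumerate}
\item $\rho=1$;
\item $\ell>\rho$;
\item $\ell\geq\rho$, and $N$ divides $\rho q$ for a prime power $q$ dividing $u$;
\item $\ell\geq\rho-1$ and $u=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that a set $C\ni0$ generates a finite abelian group $A$. The sets $jC$ increase strictly until they reach $A$, since a non-empty set that is stable under adding $C$ equals $A$. Hence
\begin{equation}\label{grow}
jC=A\quad\text{if }j\geq|A|-|C|+1,\text{ and also if }j\geq|A|-1.
\end{equation}
In case (1) we have $P=d_1\Z$. Case (4) follows from (\ref{grow}) applied to the image of $P$ in $\Z/\rho\Z$.

Put $g=\gcd(m_1,\dots,m_s)$ and $C=\{uc_1,\dots,uc_s\}\subseteq P$. Modulo $\rho u$, the set $C$ has $s$ elements and generates $ug\Z/\rho u\Z$. Also $Q_j+ug\Z=d_j\Z+ug\Z$ for each $j$. By (\ref{grow}) we have $ug\Z\subseteq(\rho-s+1)P$, and so
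$$(\rho+1)P\supseteq Q_1+\dots+Q_s+ug\Z=t\Z.$$
This proves case (2).

In case (3) we may assume $N=\rho q$. Then $ug\Z+N\Z=qg'\Z$ for a divisor $g'$ of $\rho$. Modulo $N$, the set $C$ generates a group of order $\rho/g'$, so $qg'\Z\subseteq(\rho/g'-1)P+N\Z$. The subgroup of $\Z/qg'\Z$ generated by the $d_j$ is generated by at most one $d_j$ for each prime dividing $qg'$. There are at most $g'$ such primes, since $q$ is a prime power. Adding the corresponding sets $Q_j$, we obtain
$$t\Z+N\Z\subseteq(g'+\rho/g'-1)P+N\Z.$$
Finally, $g'+\rho/g'-1\leq\rho$.
\end{proof}

\begin{lem}\label{bad}
In each of the following cases there is a $(\rho,u)$-pattern $P$ for which $\ell P$ is not a group:
\begin{enumerate}
\item $\ell\geq1$ and $(\rho-\ell)u\geq2$;
\item $\ell=\rho\geq2$, and $u$ has two distinct prime factors.
\end{enumerate}
\end{lem}

\begin{proof}
In case (1), take $(m_1,m_2)=(\rho-1,1)$ and $(d_1,d_2)=((\rho-1)u,1)$. Then $\ell P=\{0,1,\dots,\ell u\}+\rho u\Z$ contains $1$ but not $-1$.

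In case (2), let $p_1\neq p_2$ be primes dividing $u$. There are coprime positive integers $m_1,m_2$ with $m_1+m_2=\rho$, $p_1\nmid m_1$ and $p_2\nmid m_2$. Indeed, one of $(1,\rho-1)$ and $(\rho-1,1)$ will do unless $\rho\equiv1$ modulo $p_1p_2$, and in that case $(p_2,\rho-p_2)$ will do. Put $d_j=um_j/p_j$ and $t=u/(p_1p_2)$. Then $d_1=tm_1p_2$ and $d_2=tm_2p_1$, so $P$ generates $t\Z$.

Modulo $\rho u$, every element of the $\rho$-fold sumset of $P$ has the form
$$y=zum_2+a_1d_1+a_2d_2,\qquad0\leq a_1\leq zp_1,\quad0\leq a_2\leq(\rho-z)p_2,$$
where $0\leq z\leq\rho$. Suppose $y\equiv t$ modulo $u$. Then $a_1m_1p_2+a_2m_2p_1\equiv1$ modulo $p_1p_2$. Hence $a_j=b_jp_j+\alpha_j$, where the remainder $\alpha_j$ is non-zero and does not depend on $y$. It follows that $0\leq b_1\leq z-1$ and $0\leq b_2\leq\rho-z-1$. Since $m_1\equiv-m_2$ modulo $\rho$, we get
$$y\equiv\alpha_1d_1+\alpha_2d_2+um_2(z-b_1+b_2)\pmod{\rho u},\qquad1\leq z-b_1+b_2\leq\rho-1.$$
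So the sumset misses at least one of the $\rho$ classes modulo $\rho u$ that make up $t+u\Z$. It is therefore a proper subset of the group $t\Z$ that it generates.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Now $K$ is again a global field, $\Da$ is maximal and $\Ba=K\Ha$. Fix $\wp\in X$ and write $\alge_\wp=\End_E(V)$, with $E$ of degree $e$. For every finite extension $L/K$, separable or not, $L\otimes_KK_\wp$ is the product of the completions $L_w$ with $w\mid\wp$. Thus the semisimple quotient of $\Ba_\wp$ is $\prod_w\Ba_w$, where $w$ runs over the places above $\wp$ of all the fields $L_i$. We regard these sets of places as disjoint.

Let $w$ be a place of $L=L_i$, let $(r,\lambda,k)$ be the corresponding type, and let $f_w$ be the inertia degree of $L_w/K_\wp$. Write $\Ba_w=\matrici_{\rho_w}(\Delta)$, with $\Delta$ of degree $\delta=\delta_w$ over $L_w$. Let $V_w$ be the direct sum of the composition factors of the $(\Ba_\wp,E)$-bimodule $V$ that belong to $\Ba_w$. The image of $\Ha_\wp$ in $\Ba_w$ has maximal rank, so \S3 applies to $V_w$. Its parameters are
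\begin{equation}\label{par}
\rho_w=\frac r\delta,\qquad u_w=\frac{\delta f_w}{\gcd(\delta f_w,e)},\qquad\ell_w=\frac{k\gcd(\delta f_w,e)}{\delta}.
\end{equation}
The second formula holds because $\Delta$ has residue degree $\delta f_w$ over $K_\wp$. For the third, note that the composition factors of the left $\Ba$-module $\alge$ belonging to $\Ba_i$ have total dimension $nr\lambda k$. Since $\alge_\wp\cong V^{n/e}$, the space $V_w$ has dimension $erk[L_w:K_\wp]$ over $K_\wp$. Hence $\dim_\Delta U=ek/\delta$. So $U(0)/\Pi U(0)$ has length $ekf_w$ over $\oink_\wp$, and length $\ell_wu_w=kf_w$ over $\oink_E$.

Put $\I_w=\I(V_w)$ and $t_w=t(V_w)$. By Lemmas \ref{gen} and \ref{red}, for suitable base lattices,
\begin{equation}\label{sum}
\I_\wp=\sum_{w\mid\wp}\I_w,\qquad t_\wp=\gcd_{w\mid\wp}t_w.
\end{equation}
By Proposition \ref{pat}, there are patterns $P_w$ generating $t_w\Z$, and integers $a_w\in t_w\Z$, such that
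\begin{equation}\label{sand}
a_w+\ell_wP_w\subseteq\I_w\subseteq t_w\Z.
\end{equation}
Observe also that $\rho_wu_w$ divides $rf_w$, and that $\lambda$ is an integral combination of the numbers $f_w$, as $w$ runs over the places of $L$ above $\wp$. Hence
\begin{equation}\label{div}
\gcd_{w\mid\wp}\rho_wu_w\quad\text{divides}\quad r_i\lambda_i\quad\text{for every }i.
\end{equation}

\begin{proof}[Proof of the first part of Theorem \ref{T1}]
By (\ref{global}), it suffices to show that $\I_\wp=t_\wp\Z$. Let $N$ be the greatest common divisor in (\ref{div}). Each $P_w$ is stable under translation by $\rho_wu_w$, so (\ref{sum}) and (\ref{sand}) give
$$\sum_{w\mid\wp}(a_w+\ell_wP_w+N\Z)\subseteq\I_\wp\subseteq t_\wp\Z.$$
It is thus enough to check that Lemma \ref{add} applies to every $w$. We use (\ref{par}).

If (A1) holds, then $\rho_w=1$. If (A2) holds, then $\ell_w\geq k/\delta>\rho_w$. If (A4) holds, then $f_w=1$ and $k$ is prime to $\delta$. As $\ell_w$ is an integer, $\delta$ divides $e$. So $u_w=1$ and $\ell_w=k\geq\rho_w-1$.

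Assume (A3). If $\delta=r$, then $\rho_w=1$. If $\gcd(\delta f_w,e)>1$, then $\ell_w>\rho_w$. In the remaining case, $\delta<r$, $u_w=\delta f_w$ and $\ell_w=\rho_w$. The number $q=\delta\gcd(f_w,\lambda)$ divides $u_w$, and it is a prime power because it divides $\lambda\delta$. Since $N$ divides both $rf_w$ and $r\lambda$, it divides $\rho_wq$. So case (3) of the lemma applies.
\end{proof}

Let $\Gamma\subseteq\Gal(\Sigma/K)$ be generated by the elements $\sigma_\wp^{\rho_wu_w}$, for all $\wp\in X$ and all $w\mid\wp$. Let $N_\wp$ be the order of $\sigma_\wp$ modulo $\Gamma$. These data depend only on the subalgebra $\Ba\subseteq\alge$.

\begin{propi}\label{crit}
Let $\Ba$ be any subalgebra of $\alge$. The following are equivalent:
\begin{enumerate}
\item Every order spanning $\Ba$ has a representation field.
\item For every $\wp\in X$, every $w\mid\wp$ and every $(\rho_w,u_w)$-pattern $P$, the set $\ell_wP+N_\wp\Z$ is a group.
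\end{enumerate}
\end{propi}

Only finitely many quadruples $(\rho_w,u_w,\ell_w,N_\wp)$ occur in (2), since their entries are bounded in terms of $n$.

\begin{proof}
Assume (2), and let $\Ha$ span $\Ba$. Let $\Gamma'$ be generated by all the $\sigma_\wp^{t_w}$. It contains both $\Gamma$ and $\G(\Da|\Ha)$. Choose a finite set $T$ of places $w$ whose elements $\sigma_\wp^{\rho_wu_w}$ generate $\Gamma$ and whose elements $\sigma_\wp^{t_w}$ generate $\Gamma'$. Then $\G(\Da|\Ha)$ contains the product of the sets $\sigma_\wp^{a_w+\ell_wP_w}$, for $w\in T$. This product is stable under $\Gamma$. By (2), the image modulo $\Gamma$ of each factor is the group generated by $\sigma_\wp^{t_w}$. So the product is $\Gamma'$, and $\G(\Da|\Ha)=\Gamma'$.

Assume that (2) fails for $\wp_0$, $w_0$ and $P$. In $\Ba_{w_0}$ we take the order given by Proposition \ref{pat}(2). We claim that some order $\Ha$ spanning $\Ba$ has this image in $\Ba_{w_0}$, and has maximal image in $\Ba_w$ for all $w\neq w_0$. Start with any order spanning $\Ba$. Its image in $\prod_{w\mid\wp}\Ba_w$ is maximal for almost all $\wp$. At $\wp_0$ and at each of the remaining places, choose a full $\oink_\wp$-lattice $Y\subseteq\Ba_\wp$ that maps onto a product of orders of the required kind. Then $Y$ preserves a lattice in each composition factor of $V$. By repeated use of (\ref{glue}), it preserves a lattice in $V$. So the ring generated by $Y$ is an order with the required image, and we take it as $\Ha_\wp$. This proves the claim.

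By (\ref{global}), (\ref{sum}) and Proposition \ref{pat}(3), the image of $\G(\Da|\Ha)$ modulo $\Gamma$ is a translate of the image of $\sigma_{\wp_0}^{\ell_{w_0}P}$. The latter contains the identity and is not a group, so it is not a coset. Hence $\G(\Da|\Ha)$ is not a group.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{T1}]
Let $(r,\lambda,k)$ be non-admissible. Then $r\geq2$ and there are two possibilities. Either $(r-k)\lambda\geq2$, and we put $\delta=1$. Or $k=r$, and we choose a divisor $\delta<r$ of $r$ such that $\lambda\delta$ has two distinct prime factors.

There is an imaginary quadratic field $K$ with an ideal class of order $r\lambda$ \cite{AC}. It has an unramified cyclic extension $\Omega$ of degree $r\lambda$. Let $S$ consist of the archimedean place, and let $\alge=\matrici_n(K)$ with $n=r\lambda k$. Then $\Omega\subseteq\Sigma$, because the local components of $H(\Da)$ at finite places are the groups $\oink_\wp^*K_\wp^{*n}$. Let $L\subseteq\Omega$ be the subfield of degree $\lambda$ over $K$. Choose two primes $\wp,\wp'$ that are inert in $\Omega$, and let $w,w'$ be the places of $L$ above them.

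Let $\Ba$ be the central simple $L$-algebra of degree $r$ with invariants $1/\delta$ at $w$, $-1/\delta$ at $w'$, and $0$ elsewhere. Its simple module has dimension $r\lambda\delta$ over $K$. Taking $k/\delta$ copies of it, we embed $\Ba$ in $\alge$ with type $(r,\lambda,k)$.

If $y$ is a place of $L$ above a prime $\mathfrak{q}$, then $\rho_yu_y=rf_y$. The element $\sigma_{\mathfrak{q}}^{f_y}$ fixes $L$, so its $r$-th power fixes $\Omega$. Hence $\Gamma$ fixes $\Omega$, and $N_\wp=r\lambda=\rho_wu_w$. By (\ref{par}) we have $(\rho_w,u_w,\ell_w)=(r/\delta,\lambda\delta,k/\delta)$. Lemma \ref{bad} gives a pattern $P$ for which $\ell_wP=\ell_wP+N_\wp\Z$ is not a group, and Proposition \ref{crit} applies.
\end{proof}

For $k=1$ and $(r,\lambda)=(3,1)$ or $(2,2)$, this construction gives essentially the orders of \cite{counter} and \cite{small}, on which the pattern in Lemma \ref{bad}(1) is modelled.

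\section{Proofs of Theorems \ref{T2}, \ref{T3} and \ref{T4}}

\begin{proof}[Proof of Theorem \ref{T2}]
We first show that the stated ranks occur. The non-admissible types $(n,1,1)$ and $(2,p,1)$ give the first two values. For the others, let $(r,\lambda)$ be $(2,p)$, or $(p,1)$ with $p$ odd, and assume that $r\lambda$ is a proper divisor of $n$. Take $K\subseteq L\subseteq\Omega$ and $\wp$ as in the preceding proof. Let $\Ba=\matrici_r(L)\times\Omega$ act on $K^n\cong L^r\times\Omega^{n/(r\lambda)-1}$.

For a place $y$ of $\Omega$ above $\mathfrak{q}$ we have $\rho_yu_y=f_y$, and $\sigma_{\mathfrak{q}}^{f_y}$ fixes $\Omega$. So $\Gamma$ still fixes $\Omega$, and $N_\wp=r\lambda$. The place $w$ of $L$ above $\wp$ has parameters $(r,\lambda,1)$. By Lemma \ref{bad}(1) and Proposition \ref{crit}, some order spanning $\Ba$ has no representation field. Its rank is $6p$ or $p^2+p$ respectively. This gives the last three values, as $12=6\cdot2=3^2+3$.

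Conversely, let $\Ha$ be an order of rank $R$ with no representation field. By Proposition \ref{crit}, some set $\ell_wP+N\Z$ with $N=N_\wp$ is not a group. Let $(r,\lambda,k)$ be the type of the factor to which $w$ belongs. Clearly $N\geq3$, and $r\geq\rho_w\geq2$ by Lemma \ref{add}(1). By (\ref{div}), $N$ divides every $r_i\lambda_i$, and hence $n$. If $N$ is prime, it divides $\rho_w$. Otherwise it would divide $u_w$, and $P$ modulo $N$ would be a union of subgroups of $\Z/N\Z$, hence a group. We conclude that $\lambda r^2\geq2N$ always, and that $\lambda r^2\geq N^2$ if $N$ is prime.

Suppose there is a second factor $\Ba_i$. Its dimension is at least $N$, and $N$ is a proper divisor of $n$. So $n$ is not prime, and
$$R\geq N^2+N\ \text{ if $N$ is prime},\qquad R\geq3N\ \text{ if $N$ is composite}.$$
In particular $R\geq12$. If $n=2p$, then $N=p\geq3$ and $R\geq p^2+p\geq4p$. If $n$ is odd, then $N\geq p$, and $N\geq p^2$ when $N$ is composite, so $R\geq p^2+p$. In the last case of the theorem, $N\geq p\geq5$, and $N\geq2p$ when $N$ is composite, so $R\geq6p$.

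Suppose there is a single factor. Then $n=r\lambda k$ and $R\geq\lambda r^2$. By Theorem \ref{T1} the type is not admissible, so $k\leq r$. There are four cases.
\begin{itemize}
\item If $n$ is prime, then $r=n$ and $R\geq n^2$.
\item Let $n=2p$. If $k=1$, then $R\geq2n$. Otherwise the type is $(p,1,2)$. This forces $p\geq5$, so $R\geq p^2>4p$.
\item Let $n$ be odd and composite. If $(r,\lambda)=(p,1)$, then $k=n/p\geq p$, so the type is $(p,1,p)$, which is admissible. Hence $r>p$, or $r=p$ and $\lambda>1$. In both cases $R\geq p^2+p$.
\item Let $n/2$ be a composite integer. The only non-admissible types with $\lambda r^2<12$ are $(2,2,1)$ and $(3,1,1)$. As $n\geq8$, we get $R\geq12$. If $p\geq5$, we also have $R\geq r\lambda k=n\geq2p^2>6p$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The order $\Da_\wp$ is the stabilizer of a decreasing chain of lattices $(\Lambda_j)_{j\in\Z}$ with $\Lambda_{j+s}=\Lambda_j\pi$, and these are its only invariant lattices \cite[\S39]{reiner}. Two chains with the same period $s$ and the same successive indices differ by an element of $\alge_\wp^*$. Thus $a\in\I_\wp$ if and only if there is an $\Ha$-invariant chain $(\Theta_j)$ with $\Theta_{j+s}=\Theta_j\pi$ and $[\Lambda_j:\Theta_j]=a$ for all $j$. Lemma \ref{gen} gives $\I_\wp\subseteq t_\wp\Z$.

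Assume that every $\Ba_i$ is a field or a quaternion algebra over $K$. We show by induction on the length of the bimodule $V$ that every $a\in t(V)\Z$ occurs, allowing chains with repeated terms. Suppose first that $V$ is simple. By Proposition \ref{pat}(4) and Lemma \ref{gen}, all simple quotients of invariant lattices have length $t=t(V)$. Refine $(\Lambda_j)$ periodically to an invariant chain $\Lambda(x)$, $x\in\Z$, with simple quotients, and write $\Lambda_j=\Lambda(x_j)$. For any integer $b$, the chain $\Theta_j=\Lambda(x_j+b)$ gives $a=bt$.

If $V$ has a proper non-zero sub-bimodule $V'$, then $(\Lambda_j)$ induces chains in $V'$ and $V''=V/V'$. Given chains $(\Theta'_j)$ and $(\Theta''_j)$ with relative indices $a'$ and $a''$, we apply (\ref{glue}) to all their terms, with the same $\tau$ and $c$. By periodicity, one large $c$ makes all terms invariant. After multiplying by a power of $\pi$, the resulting chain has relative index $a'+a''$. Since $t(V)=\gcd(t(V'),t(V''))$, the induction is complete. Hence $\I_\wp=t_\wp\Z$, and the first part follows from (\ref{global}).

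Now let $r\geq2$ and $(r-1)\lambda\geq2$, with $k$ arbitrary. Take $K\subseteq L\subseteq\Omega$, $\wp$ and $w$ as in \S4, and let $\Ba=\matrici_r(L)$ act on $(L^k)^r$. Let $\Ha$ be maximal in $\Ba$ away from $\wp$. At $\wp$, with blocks of sizes $r-1$ and $1$, put
$$\Ha_\wp=\begin{pmatrix}\matrici_{r-1}(\oink_w)&\oink_w^{r-1}\\ \pi\oink_w^{r-1}&\oink_\wp+\pi\oink_w\end{pmatrix}.$$
The invariant lattices are the sums $Z^{r-1}\oplus Y$, where $Z\subseteq L_w^k$ is an $\oink_w$-lattice and $Y$ is an $\oink_\wp$-lattice with $\pi Z\subseteq Y\subseteq Z$. The index of this lattice relative to $(\oink_w^k)^r$ is $r\lambda x+y$, where $\lambda x=[\oink_w^k:Z]$ and $y=[Z:Y]\in\{0,\dots,k\lambda\}$.

Since $(r-1)\lambda\geq2$, passing to an invariant sublattice of index $1$ keeps $Z$ fixed and increases $y$ by $1$. Consider the chains of period $k\lambda$ whose successive indices, starting from the term $j=0$, are
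$$1,\ \dots,\ 1,\ n-k\lambda+1.$$
If such a chain is invariant, its term $j=0$ has $y\in\{0,1\}$. Both values occur, for every $Z$, by taking a flag in $Z/\pi Z$. Let $\Da_\wp$ be the stabilizer of an invariant chain of this kind with $\Lambda_0=(\oink_w^k)^r$. Then $\I_\wp=\{0,1\}+r\lambda\Z$. Away from $\wp$, let $\Da$ be maximal and contain $\Ha$.

As $n-k\lambda+1>1$, the normalizer of $\Da_\wp$ can shift the chain only by whole periods. So $\Sigma(\Da)=\Sigma\supseteq\Omega$. As in \S4, the places other than $\wp$ contribute to (\ref{global}) only elements that fix $\Omega$. Therefore the image of $\G(\Da|\Ha)$ in $\Gal(\Omega/K)$ is $\{1,\sigma_\wp\}$. This is not a group, since $\sigma_\wp$ has order $r\lambda\geq3$ on $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
The scalar matrix $\pi$ normalizes $\Da_\wp\cong\matrici_m(\oink_{E_\wp})$, and its reduced norm has valuation $m$. So $h_\wp$ divides $m$. The description of $\G(\Da|\Ha)$ now follows from (\ref{global}) and Lemma \ref{depth}. By Lemma \ref{gen}, this set generates the same group as the elements $\sigma_\wp^{t_\wp}$.

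For the last assertion we use the orders of \cite[Example 3.6]{comm}. As in \S4, choose $K$ and $\wp$ with $h_\wp=n$ for $\alge=\matrici_n(K)$. Let $\Ha_a\subseteq\Da=\matrici_n(\oink_K)$ consist of the matrices whose first column has its last $n-1$ entries in $\wp^a$. The invariant lattices at $\wp$ are $\pi^x\oink_\wp\oplus(\pi^y\oink_\wp)^{n-1}$ with $0\leq y-x\leq a$. Hence $\G(\Da|\Ha_a)=\{1,\sigma_\wp^{-1},\dots,\sigma_\wp^{-a}\}$. The orders $\Ha_{n-2}$ and $\Ha_{n-1}$ agree away from $\wp$ and have the same image modulo $\wp^{n-2}$. Only the second has a representation field.
\end{proof}

\section{Applications and examples}

If $K\Ha$ is simple, the rank of $\Ha$ is $\lambda r^2$, while $n=r\lambda k$. So condition (A2) can be read off from the rank.

\begin{cor}\label{rank}
Every order of rank less than $n$ that spans a simple algebra has a representation field. If $\alge$ is a division algebra, every order of rank at most $n$ has a representation field.
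\end{cor}

\begin{proof}
The first assertion is case (A2). If $\alge$ is a division algebra, then $\Ba=K\Ha$ is simple, and only the case $k=r$ remains. Let $\mathfrak{C}$ be the centralizer of $\Ba$ and let $L$ be the center of $\Ba$. The centralizer $\Ba\otimes_L\mathfrak{C}$ of $L$ is a division algebra of degree $r^2$ over $L$, and its exponent divides $r$. Index and exponent coincide over a global field, so $r=1$.
\end{proof}

\begin{ex}
The type $(2,6,2)$ is not admissible. It gives an order of rank $24$ in $\matrici_{24}(K)$ with no representation field, so the first bound in Corollary \ref{rank} is sharp.

The second bound cannot be replaced by $(1+\epsilon)n$ for any $\epsilon>0$. Let $r\geq3$ be odd, and let $\Omega/K$ be as in \S4, of degree $r$. Let $\Ba$ and $\mathfrak{C}$ be central division $K$-algebras of degrees $r$ and $r-2$, ramified only at primes that split completely in $\Omega$. Then $\alge=\Ba\otimes_K\mathfrak{C}$ is a division algebra, $\Omega\subseteq\Sigma$, and $\Gamma$ fixes $\Omega$. A prime $\wp$ inert in $\Omega$ has parameters $(r,1,r-2)$ and $N_\wp=r$. By Lemma \ref{bad}(1) and Proposition \ref{crit}, some order of rank $r^2=nr/(r-2)$ has no representation field.
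\end{ex}

\begin{ex}
Admissibility is not monotone in the multiplicity. Let $\Ba$ be central simple of degree $12$ over $K$, inside an algebra of degree $12k$. Every order spanning $\Ba$ has a representation field if $k=11$ or $k\geq13$. This can fail for $k=12$, when $\Ba$ has a place of local index $6$.
\end{ex}

\begin{ex}
A non-admissible factor can be compensated by the other factors. If $\gcd_i(r_i\lambda_i)\leq2$, then $N_\wp\leq2$ for all $\wp$ by (\ref{div}). By Proposition \ref{crit}, the representation field then exists whatever the multiplicities are.
\end{ex}

\begin{thebibliography}{99}

\bibitem{AC}
{\scshape N.C. Ankeny and S. Chowla}, On the divisibility of the class number of quadratic fields, \textit{Pacific J. Math.} \textbf{5} (1955), 321--324.

\bibitem{spinor}
{\scshape L. Arenas-Carmona}, Applications of spinor class fields: embeddings of orders and quaternionic lattices, \textit{Ann. Inst. Fourier} \textbf{53} (2003), 2021--2038.

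\bibitem{counter}
{\scshape L. Arenas-Carmona}, Relative spinor class fields: a counterexample, \textit{Arch. Math.} \textbf{91} (2008), 486--491.

\bibitem{comm}
{\scshape L. Arenas-Carmona}, Representation fields for commutative orders, \textit{Ann. Inst. Fourier} \textbf{62} (2012), arXiv:1104.1809.

\bibitem{small}
{\scshape L. Arenas-Carmona}, Representation fields for orders of small ranks, arXiv:1305.4310.

\bibitem{geo}
{\scshape L. Arenas-Carmona}, Spinor class field for generalized Eichler orders, arXiv:1309.5423.

\bibitem{Chevalley}
{\scshape C. Chevalley}, \textit{L'arithm\'etique dans les alg\`ebres de matrices}, Hermann, Paris, 1936.

\bibitem{CF}
{\scshape T. Chinburg and E. Friedman}, An embedding theorem for quaternion algebras, \textit{J. London Math. Soc.} \textbf{60} (1999), 33--44.

\bibitem{LS}
{\scshape B. Linowitz and T.R. Shemanske}, Embedding orders into central simple algebras, \textit{J. Th\'eor. Nombres Bordeaux} \textbf{24} (2012), 405--424.

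\bibitem{reiner}
{\scshape I. Reiner}, \textit{Maximal orders}, Academic Press, London, 1975.

\bibitem{XX}
{\scshape J. Xie and F. Xu}, Integral embeddings of central simple algebras over number fields, arXiv:2502.04743.

\end{thebibliography}
\end{document}
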